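\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
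\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gaussian measures for the cubic third order NLS]
{Gaussian measures for the cubic NLS with third order dispersion:
quasi-invariance down to the white noise, and singularity in the resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the cubic nonlinear Schr\"odinger equation with third order dispersion on the circle transports the Gaussian measure $\mu_s$ with Cameron--Martin space $H^s(\T)$, for every $s>0$ and every value of the second order dispersion coefficient. For $0<s\le\frac12$, we construct an almost surely global flow for the renormalized equation, as the limit of smooth solutions, and prove that $\mu_s$ is quasi-invariant. In the non-resonant case we also reach the white noise $s=0$, which is invariant. For $s>\frac12$, quasi-invariance is known in the non-resonant case. We prove that in the resonant case the transported measure is singular with respect to $\mu_s$ at every nonzero time.
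\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cubic NLS with third order dispersion}

The purpose of this paper is to complete, and to extend to negative regularity, the quasi-invariance theorem of Oh, Tsutsumi, and Tzvetkov \cite{OTT} for the equation
\begin{equation}\label{3NLS}
i\dt u-i\dx^3u-\beta\dx^2u=|u|^2u,\qquad (x,t)\in\T\times\R .
\end{equation}
Here $\T=\R/2\pi\Z$ and $\beta\in\R$. The equation conserves the mass $M=\frac1{2\pi}\int_\T|u|^2dx$ and generates a global flow $\Phi(t)$ on $H^r(\T)$ for every $r\ge0$ \cite{MT1}. It is ill-posed below $L^2(\T)$ \cite{GO,MT2}. There one studies instead the renormalized equation
\begin{equation}\label{WNLS}
i\dt\ub-i\dx^3\ub-\beta\dx^2\ub=\big(|\ub|^2-2M\big)\ub ,
\end{equation}
which in $L^2(\T)$ is equivalent to \eqref{3NLS} through $\ub=e^{2iMt}u$.

Frequencies with $n=n_1-n_2+n_3$ interact with the phase
\[
\phi=3(n-n_1)(n-n_3)\big(n_1+n_3-\tfrac23\beta\big).
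\]
As in \cite{OTT}, we call $\beta$ \emph{resonant} if $\frac23\beta\in\Z$, and \emph{non-resonant} otherwise.

\subsection{Transport of the Gaussian measures}

For $s\in\R$, let $\mu_s$ be the law of
\[
\sum_{n\in\Z}\frac{g_n}{\jb{n}^s}e^{inx},
\]
where $\jb{n}=(1+n^2)^{1/2}$ and the $g_n$ are independent standard complex Gaussian variables with $\mathbb E|g_n|^2=2$. This measure is carried by $H^r(\T)$ exactly when $r<s-\frac12$, and $\mu_0$ is the white noise. A measure is \emph{quasi-invariant} under a map if it has the same null sets as its push-forward.

For non-resonant $\beta$, quasi-invariance of $\mu_s$ under $\Phi(t)$ was proved for $s>\frac34$ in \cite{OTT}, and then for $s>\frac12$ by Debussche and Tsutsumi \cite{DT}. The resonant case was left open in \cite{OTT}. Our first result treats the rougher measures. Let $\pi_N$ be the projection onto the frequencies $|n|\le N$.

\begin{theorem}\label{THM:1}
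Let $\beta\in\R$ and $0<s\le\frac12$, or let $\frac23\beta\notin\Z$ and $s=0$. Then there is a one-parameter group $\{\Psi(t)\}_{t\in\R}$ of Borel bijections of a set of full $\mu_s$-measure with the following properties.
\begin{itemize}
\item[(i)] For $\mu_s$-almost every $u_0$, the smooth solutions to \eqref{WNLS} with initial data $\pi_Nu_0$ converge to $\Psi(t)u_0$ in $C([-T,T];H^r(\T))$, for all $T>0$ and $r<s-\frac12$.
\item[(ii)] The measure $\mu_s$ is quasi-invariant under $\Psi(t)$ for every $t\in\R$. If $s=0$, it is invariant.
\end{itemize}
\end{theorem}

Our second result shows that the non-resonance assumption in \cite{OTT} is necessary.

\begin{theorem}\label{THM:2}
Let $\frac23\beta\in\Z$ and $s>\frac12$. Then $\Phi(t)_*\mu_s$ and $\mu_s$ are mutually singular for every $t\ne0$. The same holds for the flow of \eqref{WNLS}.
\end{theorem}

The behavior of $\mu_s$ is therefore as follows.
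\begin{center}
\smallskip
\begin{tabular}{c|ccc}
 & $s=0$ & $0<s\le\frac12$ & $s>\frac12$\\[2pt]\hline
\rule{0pt}{12pt}$\frac23\beta\notin\Z$ & invariant & quasi-invariant & quasi-invariant \cite{OTT,DT}\\[2pt]
$\frac23\beta\in\Z$ & see Remark \ref{REM:open} & quasi-invariant & singular
\end{tabular}
\smallskip
\end{center}

The study of quasi-invariance for Hamiltonian PDEs goes back to Tzvetkov \cite{Tz}. The results closest to Theorem \ref{THM:1} concern even dispersion relations. Oh and Seong \cite{OS} reached $s>\frac3{10}$ for the fourth order NLS. Forlano and Tolomeo \cite{FT} treated the fractional NLS; for dispersion of order three, their range is $s>\frac12(\sqrt7-2)\approx0.32$. Invariance of the white noise is due to Oh, Tzvetkov, and Wang \cite{OTW} for the fourth order NLS; see also the recent preprint \cite{Deya} on the usual cubic NLS, which relies on integrability. For \eqref{WNLS} with non-resonant $\beta$, Miyaji and Tsutsumi \cite{MT2} proved local well-posedness in $H^r(\T)$ for $r>-\frac16$, which corresponds to $s>\frac13$. Failure of quasi-invariance is known for equations without dispersion \cite{OST,CT} and for NLS in high dimensions \cite{Coe}. In Theorem \ref{THM:2} it occurs for a strongly dispersive equation in one dimension.

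To describe the proofs, we rewrite \eqref{WNLS}. Put $\Lambda=\Z-\frac\beta3$, so that $\beta$ is resonant exactly when $\Lambda=-\Lambda$. For $\xi=n-\frac\beta3$, set $v_\xi(t)=e^{it(n^3-\beta n^2)}\widehat\ub_n(t)$. We regard $\mu_s$ as a measure on sequences $a=(a_\xi)_{\xi\in\Lambda}$. If $\xi_0=\xi_1-\xi_2+\xi_3$, then
\begin{equation}\label{phase}
\phi=\xi_0^3-\xi_1^3+\xi_2^3-\xi_3^3=3x_1x_2x_3,
\end{equation}
where $x_1=\xi_0-\xi_1$, $x_2=\xi_0+\xi_2$, and $x_3=\xi_0-\xi_3$. Inclusion--exclusion over the three conditions $x_j=0$ turns \eqref{WNLS} into
\begin{equation}\label{full}
i\dt v=\NN(v)-q(v)v+P(v)v^* .
\end{equation}
Here $v^*_\xi=\cj{v_{-\xi}}$, $P(v)=\sum_\xi v_\xi v_{-\xi}$, and
\[
\NN(v)_{\xi_0}=\sum_{\substack{\xi_0=\xi_1-\xi_2+\xi_3\\ \phi\ne0}}e^{it\phi}v_{\xi_1}\cj{v_{\xi_2}}v_{\xi_3},\qquad
q(v)_\xi=|v_\xi|^2+2|v_{-\xi}|^2-\ind_{\xi=0}|v_0|^2 ,
\]
with the convention $v_{-\xi}=0$ if $-\xi\notin\Lambda$. Dropping the last term of \eqref{full}, which vanishes for non-resonant $\beta$, gives the \emph{reduced equation}
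\begin{equation}\label{red}
i\dt v=\NN(v)-q(v)v,\qquad v(0)=a .
\end{equation}
Its resonant part has the flow $\J_ta=e^{itq(a)}a$. For non-resonant $\beta$, $\J_{-t}$ is the gauge transformation of \cite{OTT}. Since $\J_t$ rotates each coefficient by an angle that depends only on the moduli, it preserves $\mu_s$.

We follow \cite{OTT} in combining this transformation with Ramer's theorem \cite{RA}, and we expand solutions around $\J_ta$ as in \cite{OTW}. We measure the data in weighted $\ell^\infty$ norms, in the spirit of the Fourier--Lebesgue theory \cite{GH}. Lattice point counts, valid also for irrational $\beta$, then show that $v(t)-\J_ta$ lies in the Cameron--Martin space for every $s>0$.

The main difficulty is global existence. The mass is infinite, and its renormalization, used in \cite{FT}, exists only for $s>\frac14$. We write $v=z+w$, where $z$ is the resonant evolution of the high frequencies of the data; compare the high-low method in \cite{CO}. The mass of $w$ can grow substantially only if $w$ correlates with $z$. We prove that the relevant part of $w$ can be recovered, up to a small error in $\ell^1$, from a short list of corrections. There are too few such lists for any of them to correlate with the independent phases of $z$.

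In the resonant case, the term $Pv^*$ acts on all pairs $(v_\xi,\cj{v_{-\xi}})$ by one and the same matrix, which is almost surely not unitary. This changes the variance of the high modes and gives Theorem \ref{THM:2}. On the other hand, $P$ oscillates with frequency $2M$, so this term averages out when the mass is infinite. This is why quasi-invariance returns for $s\le\frac12$.

\begin{remark}
In the arXiv version of \cite{DT}, the non-resonance condition is written as $\frac23\beta\notin\Z\setminus\{0\}$. The value $\beta=0$ is resonant, and Theorem \ref{THM:2} shows that it has to be excluded too. For $\frac23\beta\notin\Z$, the quasi-invariance proved in \cite{DT} also follows from Proposition \ref{PROP:loc} below and mass conservation.
\end{remark}

\begin{remark}
Well-posedness of \eqref{WNLS} in negative Sobolev spaces for resonant $\beta$ is listed as open in \cite{OTT}. It fails. Take a finitely supported $a$ with $P(a)\ne0$, and put $a^N=a+N^{-\s'}\ind_{[N,2N]}$, where $0<\s<\s'<\frac12$. By Proposition \ref{PROP:av}, the solutions to \eqref{full} with data $a^N$ converge to the solution to \eqref{red} with datum $a$. This is not the solution to \eqref{full}, since the time derivatives at $t=0$ differ. Letting $\s\uparrow\frac12$, we see that the solution map on smooth data is discontinuous in $H^r(\T)$ for every $r<0$. The mechanism is analogous to that of \cite{GO}.
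\end{remark}

\begin{remark}\label{REM:open}
For resonant $\beta$, the white noise is invariant under \eqref{red} by Proposition \ref{PROP:wn}, but we do not prove the convergence in Theorem \ref{THM:1}(i) at $s=0$. We have no result for $s<0$.
\end{remark}

Constants may depend on $\beta$ and on the fixed exponents. The letters $k$ and $c$ often denote large and small constants. By the symmetry $v(t)\mapsto\cj{v(-t)}$, it is enough to consider $t\ge0$. To restart at a time $t_0$, we use that $e^{-it_0\xi^3}v_\xi(t_0+\cdot)$ solves the same equation as $v$.

\section{Proof of Theorem \ref{THM:1}}

We use two results from the literature.

\begin{proposition}[Ramer \cite{RA}]\label{PROP:RA}
Let $(H,E,\mu)$ be an abstract Wiener space, $U\subset E$ open, and $K:U\to H$ of class $C^1$. Assume that $\mathrm{Id}+K$ is a homeomorphism onto an open subset of $E$, that $DK|_H$ is continuous from $U$ into the Hilbert--Schmidt operators on $H$, and that $\mathrm{Id}+DK(a)$ is invertible on $H$ for each $a\in U$. Then $\mathrm{Id}+K$ and its inverse map $\mu$-null sets to $\mu$-null sets.
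\end{proposition}

\begin{proposition}[Bourgain--Demeter \cite{BD}]\label{PROP:BD}
Let $N\ge1$ and let $a$ be supported in $\{\xi\in\Lambda:N\le|\xi|\le2N\}$. For every $\eps>0$ and every interval $I$ with $|I|\ge N^{-1}$,
\[
\frac1{|I|}\int_I\int_0^{2\pi}\Big|\sum_\xi a_\xi e^{i(\xi x-\xi^3t)}\Big|^6dx\,dt\les_\eps N^\eps\|a\|_{\ell^2}^6 .
\]
\end{proposition}

This is the discrete restriction estimate \cite[Theorem 2.2]{BD} in $L^6$, on balls of radius $N^2$, for $N^{-1}$-separated points of the arcs $\{(y,y^3):1\le\pm y\le2\}$. One rescales by $(x,t)\mapsto(Nx,N^3t)$ and uses periodicity in $x$.

\subsection{Basic reduction}

Let $\|a\|_{\ell^p_\s}=\|\jb{\xi}^\s a_\xi\|_{\ell^p}$ and $(a,a')=\sum_\xi a_\xi\cj{a'_\xi}$. Let $E_\s$ be the closure in $\ell^\infty_\s$ of the finitely supported sequences. For $\s<s$, $\mu_s$ is a Gaussian measure on the separable space $E_\s$, with Cameron--Martin space $\ell^2_s$. Also, $E_\s$ embeds in $H^r(\T)$ for $r<\s-\frac12$.

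Theorem \ref{THM:1} follows from four propositions. The first three hold for all $\beta\in\R$.

\begin{proposition}\label{PROP:loc}
Let $s>0$ and let $\s\in(0,s)$ be sufficiently close to $s$. Then \eqref{red} is locally well-posed in $E_\s$, and a solution continues as long as its $\ell^\infty$ norm stays bounded. Let $O_t\subset E_\s$ be the open set of data whose solution exists up to time $t$. The map $a\mapsto v(t)$ on $O_t$ and its inverse send $\mu_s$-null sets to $\mu_s$-null sets.
\end{proposition}

\begin{proposition}\label{PROP:glob}
If $0<s\le\frac12$, then $\mu_s(O_t)=1$ for every $t$.
\end{proposition}

\begin{proposition}\label{PROP:wn}
For small $\alpha>0$, the local flow of \eqref{red} extends continuously to $E_{-\alpha}$. It is $\mu_0$-almost surely global and preserves $\mu_0$.
\end{proposition}

\begin{proposition}\label{PROP:av}
Let $\beta$ be resonant and $0<\s<\frac12$. Let $a^N$ be finitely supported, with
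\[
a^N\to a\ \text{ in }E_\s,\qquad M_N:=\|a^N\|_{\ell^2}^2\to\infty,\qquad|P(a^N)|\les M_N^{\frac12-\frac\s8}.
\]
If the solution $v$ to \eqref{red} exists on $[0,T]$, then the solutions to \eqref{full} with data $a^N$ converge to $v$ in $C([0,T];E_\s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Let $\Psi(t)$ be the flow of \eqref{red}, written in the original variables, on the set of data with global solutions. The linear flow preserves $\mu_s$, so (ii) follows from Propositions \ref{PROP:loc}--\ref{PROP:wn}. Almost surely, $a^N=\pi_Nu_0$ converges in $E_\s$ for every $\s<s$. For non-resonant $\beta$, this gives (i) by continuous dependence.

Let $\beta$ be resonant. Almost surely, $M_N\sim N^{1-2s}$ if $s<\frac12$, and $M_N\sim\log N$ if $s=\frac12$. Moreover, $P(a^N)$ is a partial sum of independent centered variables, indexed by the pairs $\{\xi,-\xi\}$, with variances $O(\jb{\xi}^{-4s})$. By Kolmogorov's theorem, $|P(a^N)|\les1+N^{\frac12-2s+\eps}$ almost surely for every $\eps>0$. Hence Proposition \ref{PROP:av} applies.
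\end{proof}

\subsection{Nonlinear estimate: Part 1}

Choose smooth even functions $\varphi_A$, $A=1,2,4,\dots$, supported in $|x|\sim A$, with $\|\widehat{\varphi_A}\|_{L^1}\les1$ and $\sum_A\varphi_A=1$ on all nonzero values of the $x_j$ in \eqref{phase}. For $\A=(A_1,A_2,A_3)$, let $\NN_\A$ be $\NN$ with the symbol $\prod_j\varphi_{A_j}(x_j)$ inserted, and let $\Gamma_\A$ be the set of quadruples $(\xi_0,\dots,\xi_3)$ in its support. We always write
\[
A\le B\le C\ \text{ for the ordered values of }A_1,A_2,A_3,\qquad D=ABC\sim|\phi| .
\]
The relations $x_1=\xi_3-\xi_2$, $x_2=\xi_1+\xi_3$, $x_3=\xi_1-\xi_2$, and $2|\xi_j|=|x_1\pm x_2\pm x_3|$ give the following facts on $\Gamma_\A$.
\begin{itemize}
\item[(G1)] All $\jb{\xi_j}$ are $O(C)$, at least two are $\sim C$, and $\big||\xi_i|-|\xi_j|\big|\les B$.
\item[(G2)] The $x_j$ of size $A$ splits the frequencies into two pairs of \emph{partners}. In each pair, the sum or the difference equals $\pm x_j$.
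\item[(G3)] If one frequency is fixed, then, after changing signs, $x_1+x_2+x_3$ is fixed and each $x_j$ determines one of the other frequencies. There are $O(AB)$ such quadruples.
\end{itemize}

\begin{lemma}\label{LEM:count}
\textup{(i)} The number of quadruples in $\Gamma_\A$ with one prescribed frequency and with $\phi$ in a given unit interval is $O(\min(A,C^{4/5}))$. It is $O(1)$ if two frequencies are prescribed.

\textup{(ii)} The number of pairs of quadruples in $\Gamma_\A$ with $|\phi-\phi'|\le1$ is $O_\eps(D^{1+\eps})$.

\textup{(iii)} Prescribe one frequency and confine each $x_j$ to an interval of length $O(A)$. The number of quadruples with $\phi$ in a given interval of length $\lambda\ge1$ is
\[
\les\min\Big(A^2,\ A+\frac{A\lambda}{BC}\log(2A)\Big).
\]
\end{lemma}

\begin{proof}
(i) By (G3), we are counting points $x$ in a coset of the lattice $\{h\in\Z^3:h_1+h_2+h_3=0\}$. A nonzero $h$ has at most one vanishing entry. So, on a lattice line through a point of $\Gamma_\A$, $\phi=\pm3\prod_j(x_j+mh_j)$ is a polynomial in $m\in\Z$ of degree $2$ or $3$ whose leading coefficient has modulus $\ges1$. Each line thus contains $O(1)$ of the points counted. This gives the bounds $O(1)$ and $O(A)$.

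For $A\ge C^{4/5}$ we use the classical area argument going back to Jarn\'ik \cite{Ja}. In the coordinates $(x_1,x_2)$,
\[
\pm\nabla\phi=3\big(x_2(x_3-x_1),\,x_1(x_3-x_2)\big),\qquad|\nabla^2\phi|\les C .
\]
If $\max|x_i-x_j|\le kC^{4/5}$, then $x_1$ takes $O(kC^{4/5})$ values, each giving $O(1)$ points. At the other points, $|\nabla\phi|\ges kC^{8/5}$. They lie within $O(1)$ of a cubic curve $\phi=\text{const}$, so they are covered by $O(C^{4/5})$ squares of side $H=C^{1/5}$. By Taylor's formula, the points in one square lie in a strip of width $O(CH^2/(kC^{8/5}))=O(1/(kH))$. For large $k$, any three of them span a triangle of area less than $\frac12$. They are therefore collinear, and their number is $O(1)$.

(ii) Put $m=x_1x_3\in\Z\setminus\{0\}$ and $x=x_2\in\Z-\frac23\beta$. By the divisor bound, it suffices to prove
\[
Z(Q):=\#\big\{0<|m|,|m'|\le Q,\ |x|,|x'|\sim A_2:\ |mx-m'x'|\le1\big\}\les QA_2\log^2(2Q).
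\]
Write $x=l-\frac23\beta$ and $x'=l'-\frac23\beta$. For fixed $(m,m')$, the integer $ml-m'l'$ takes at most three values. Each gives $O(1+A_2\gcd(m,m')/\max(|m|,|m'|))$ solutions. Summing, we get $Z(Q)\les Q^2+QA_2\log(2Q)$, which suffices for $Q\le A_2$.

For $Q>A_2$, fix $(x,x')$. The symmetric convex set $\{|m|,|m'|\le Q,\ |mx-m'x'|\le1\}$ has area $O(Q/A_2)$. By Pick's formula it contains $O(Q/A_2)$ lattice points, unless they are all multiples of one primitive vector of the set. If that vector has size $\sim Q_0$, there are $O(Q/Q_0)$ points, so only $Q_0\le A_2$ needs attention. This happens for at most $O(Z(Q_0))=O(Q_0A_2\log(2Q_0))$ relevant pairs $(x,x')$. Summation over dyadic $Q_0$ finishes the proof.

(iii) The bound $A^2$ is trivial. Relabel so that $|x_1|\sim A$, $|x_2|\sim B$, $|x_3|\sim C$. If $C\gg A$, then $|\partial_{x_1}\phi|\sim BC$ for each of the $O(A)$ values of $x_2$. If $C\sim A$, consider the points with $\max|x_i-x_j|\sim h$ for dyadic $1\le h\les A$; only $O(1)$ points are left out. By symmetry, assume $|x_3-x_1|\sim h$. Then $x_2$ takes $O(h)$ values, each giving $O(1+\lambda/(Ah))$ points. Sum over $h$.
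\end{proof}

\begin{lemma}\label{LEM:orth}
Let $b>\frac12$ and let $\phi_j$ be finitely many real numbers. Suppose that each unit interval contains at most $r$ of them, and that $|\phi_j-\phi_l|\le1$ for at most $Z$ pairs $(j,l)$. Then
\[
\Big\|\sum_je^{it\phi_j}F_j\Big\|_{L^2(\R)}^2\les\min\Big(r\sum_j\|F_j\|_{H^b}^2,\ Z\sup_j\|F_j\|_{H^b}^2\Big).
\]
\end{lemma}

\begin{proof}
Restrict all $F_j$ to time frequencies $\jb{\tau}\sim\lambda$, with $\lambda$ dyadic. Two terms are then orthogonal unless $|\phi_j-\phi_l|\les\lambda$. For each $j$ there are $O(\lambda r)$ such $l$. By Cauchy--Schwarz over unit intervals, there are $O(\lambda Z)$ such pairs. This gives the estimate with a factor $\lambda^{1-2b}$, and we sum over $\lambda$.
\end{proof}

We work in the spaces $\ell^p_\s H^b$ of sequences of functions of time, which are variants of Bourgain's spaces \cite{Bo93}. Fix a smooth $0\le\chi\le1$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Let $\frac12<b<b'<1$. We use the standard facts that $H^b(\R)$ is an algebra acting on $H^{b-1}$, that multiplication by $\ind_I$ is bounded on $H^{b-1}$ uniformly in the interval $I$ and strongly continuous in its endpoints, and that
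\begin{equation}\label{lin}
\Big\|\chi\int_0^tF\Big\|_{H^b}\les\|F\|_{H^{b-1}},\qquad\|\ind_IF\|_{H^{b-1}}\les|I|^{b'-b}\|F\|_{H^{b'-1}}\quad(|I|\le1).
\end{equation}

A \emph{block operator} is a trilinear operator
\[
\TT(f_1,f_2,f_3)_{\xi_0}=\sum_{\Gamma_\A}m(\xi_0,\dots,\xi_3)\,e^{it\phi}f_{1,\xi_1}\cj{f_{2,\xi_2}}f_{3,\xi_3},\qquad|m|\les1 .
\]
In the form $(\TT(f_1,f_2,f_3),f_0)$, any factor may be regarded as the output, without changing $A,B,C$. By (G1), we may localize all $|\xi_j|$ to a common interval of length $O(B)$; we call this \emph{$B$-localization}. By (G2) and Cauchy--Schwarz, at each time,
\begin{equation}\label{ptw}
|(\TT(f_1,f_2,f_3),f_0)|\les A\prod_{j=0}^3\|f_j\|_{\ell^2}.
\end{equation}
Let $Q_<$ be a smooth projection onto time frequencies $|\tau|\le cD$, and $Q_>=1-Q_<$. For small $c$ we have $Q_<\TT(Q_<f_1,Q_<f_2,Q_<f_3)=0$. Hence:
\begin{itemize}
\item[(M)] $Q_<\TT$ is a sum of three terms, in each of which one input carries $Q_>$ and the other two carry $Q_<$ or nothing.
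\end{itemize}

\begin{lemma}\label{LEM:tri}
Let $b=\frac12+\eta$, $b'=b+\frac\eta{200}$, and $\theta=\frac\eta{20}$, where $0<\eta\le\frac1{100}$. For every block operator, $p\in\{2,\infty\}$, and $j\in\{1,2,3\}$,
\begin{equation}\label{T1}
\|\TT(f_1,f_2,f_3)\|_{\ell^pH^{b'-1}}\les C^{-\theta}\|f_j\|_{\ell^pH^b}\prod_{l\ne j}\|f_l\|_{\ell^\infty H^b}.
\end{equation}
Let $Z\les_\eps D^{1+\eps}$ be the number of pairs of quadruples in the support of the symbol with $|\phi-\phi'|\le1$. If all $\|f_l\|_{\ell^\infty H^b}\le1$, then
\begin{equation}\label{T2}
\|\TT(f_1,f_2,f_3)\|_{\ell^2L^2}+\|(\TT(f_1,f_2,f_3),f_0)\|_{L^2}\les Z^{1/2}.
\end{equation}
If all $\|f_l\|_{\ell^\infty H^2}\le1$, then
\begin{equation}\label{T3}
\|\TT(f_1,f_2,f_3)\|_{\ell^2H^{b'-1}}\les D^{b'-1}Z^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{T2} follows from Lemma \ref{LEM:orth}. It implies \eqref{T3} for $Q_>\TT$, and also for $Q_<\TT$ by (M), since $\|Q_>f\|_{H^b}\les D^{-1}\|f\|_{H^2}$.

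For \eqref{T1}, normalize the three norms on the right. Lemmas \ref{LEM:count}(i) and \ref{LEM:orth}, with (G3), give
\[
\|\TT\|_{\ell^pL^2}\les(C^{4/5}AB)^{1/2}=D^{1/2}C^{-1/10}.
\]
Put $\lambda=c'DC^{-1/10}$ with $c'\ll c$. The time frequencies $|\tau|\ge\lambda$ of $\TT$ contribute at most $\lambda^{b'-1}D^{1/2}C^{-1/10}\les C^{3(b'-\frac12)-\frac1{20}}\le C^{-\theta}$.

For the remaining part, test against $f_0$ with time frequencies $|\tau|\le\lambda$ and $\|f_0\|_{\ell^2H^{1-b'}}=1$. If $p=\infty$, $f_0$ is supported at a single $\xi_0$. With $b_0=\frac12+\frac\eta{200}$, we have $\|f_0\|_{\ell^2H^{b_0}}\les\lambda^{\eta+\eta/100}$. By (M), one input carries $Q_>$. We put it in $\ell^2L^2$, gaining $D^{-b}$, and apply Lemma \ref{LEM:orth} with exponent $b_0$ to the other three factors.

If $p=\infty$, this input ranges over $O(B)$ frequencies, $r=O(1)$, and there are $O(AB)$ terms. If $p=2$, then $r\les A$, and after $B$-localization each of the two $\ell^\infty$ factors costs $B^{1/2}$. In both cases we obtain
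\[
\lambda^{\eta+\eta/100}D^{-b}A^{1/2}B\les C^{-\eta/10}D^{\eta/100}\le C^{-\theta}.\qedhere
\]
\end{proof}

Since $\jb{\xi_0}\les\max_{j\ge1}\jb{\xi_j}\sim C$, estimate \eqref{T1} gives, for $\s\ge0$,
\begin{equation}\label{tame}
\|\NN(f_1,f_2,f_3)\|_{\ell^\infty_{\s+\theta/2}H^{b'-1}}\les\sum_j\|f_j\|_{\ell^\infty_\s H^b}\prod_{l\ne j}\|f_l\|_{\ell^\infty H^b}.
\end{equation}

\begin{lemma}\label{LEM:smooth}
Let $s>0$, let $\eta$ be small in terms of $s$, and let $0<s-\s\le\min(\frac\theta4,\frac s2)$. With $Y=\ell^\infty_\s H^2+\ell^2_sH^b$,
\[
\|\NN_\A(f_1,f_2,f_3)\|_{\ell^2_sH^{b'-1}}\les C^{-\theta/2}\prod_j\|f_j\|_Y .
\]
\end{lemma}

\begin{proof}
Let $N$ be the second largest of $\jb{\xi_1},\jb{\xi_2},\jb{\xi_3}$. Then $\jb{\xi_0}^s\prod_{j\ge1}\jb{\xi_j}^{-\s}\les C^{s-\s}N^{-\s}$. If one input lies in $\ell^2_sH^b$, use \eqref{T1}. Otherwise use \eqref{T3}. The part $N\ge C^{1/10}$ is bounded by $C^{s-\s-\s/10}D^{b'-\frac12+\eps}$, which is acceptable. For the part $N<C^{1/10}$, we have $D\ges C^2$ by (G1), and $Z\les C^{7/5}$ by Lemma \ref{LEM:count}(i). Hence $D^{b'-1}Z^{1/2}\les C^{-1/4}$.
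\end{proof}

\subsection{Local theory and the white noise}

\begin{proof}[Proof of Proposition \ref{PROP:loc}]
By \eqref{lin}, \eqref{tame}, and the algebra property, the contraction principle solves \eqref{red} in $E_\s$, for any $\s\ge0$, on an interval of length $c(1+\|a\|_{\ell^\infty})^{-k}$. The solution is unique in $\ell^\infty H^b$, depends smoothly on $a$, and satisfies $\|v\|_{\ell^\infty_\s H^b}\les\|a\|_{\ell^\infty_\s}$.

Take $\eta$ and $\s$ as in Lemma \ref{LEM:smooth}. Write $v=z+y$ with $z=\J_ta$, so that
\begin{equation}\label{yeq}
i\dt y=\NN(z+y)-\big(q(z+y)(z+y)-q(z)z\big),\qquad y(0)=0 .
\end{equation}
The map $a\mapsto\chi z$ is smooth from $E_\s$ to $\ell^\infty_\s H^2$, with polynomial bounds. By Lemma \ref{LEM:smooth}, for $\|a\|_{\ell^\infty_\s}<R$ we can solve \eqref{yeq} by contraction in the unit ball of $\ell^2_sH^b$, on an interval of length $c(1+R)^{-k}$. The solution $y$ is a $C^1$ function of $a$.

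For $t$ in this interval, $\J_{-t}v(t)=a+K(a)$, where
\[
K(a)=\int_0^1D\J_{-t}\big(z(t)+\lambda y(t)\big)\,y(t)\,d\lambda .
\]
This is a $C^1$ map from a ball of $E_\s$ to $\ell^2_s$. A bounded operator $F:E_\s\to\ell^2_s$ is Hilbert--Schmidt on $\ell^2_s$, since $\|F\|_{HS}^2\sim\int\|Fa\|_{\ell^2_s}^2d\mu_s\les\|F\|^2$. Solving backward shows that $\mathrm{Id}+K$ is a diffeomorphism onto an open set. Thus $\mathrm{Id}+DK(a)$ is injective, and it is invertible on $\ell^2_s$ by the Fredholm alternative. So Proposition \ref{PROP:RA} applies.

Near each point of $O_t$, the map $a\mapsto v(t)$ is a finite composition of such maps and of maps preserving $\mu_s$. Since $E_\s$ is separable, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:wn}]
Let $\alpha\le\theta/1000$, $R\ge1$, and $\|a\|_{\ell^\infty_{-\alpha}}\le R$. The real-linear map $U_t=D\J_t(a)$ acts separately on each set of modes $\{\xi,-\xi\}\cap\Lambda$. Let $\RR_2$ be the part of $q(z+y)(z+y)$ that is at least quadratic in $y$. Then \eqref{yeq} reads
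\[
y(t)=iU_t\int_0^tU_{t'}^{-1}\big(\RR_2-\NN(z+y)\big)dt'.
\]
The entries of $z$, $U$, $U^{-1}$, and their derivatives in $a_{\pm\xi}$, are $O((R\jb{\xi}^\alpha)^{10})$ in $H^2([-1,2])$. If $y\in\ell^\infty_{\theta/4}H^b$, then $\RR_2\in\ell^\infty_{\theta/2-10\alpha}H^b$, and $\NN(z+y)\in\ell^\infty_{\theta/2}H^{b'-1}$ by \eqref{T1}. These gains absorb the growth of $U^{\pm1}$. We thus get a contraction on the unit ball of $\ell^\infty_{\theta/4}H^b$ for $t\le cR^{-k}$, and $y$ is Lipschitz in $a$. Since $\J_t$ preserves the moduli, $(t,a)\mapsto v(t)$ is continuous in $E_{-\alpha}$, and $\|v(t)\|_{\ell^\infty_{-\alpha}}\le R+1$.

The same holds, uniformly in $N$, for the solutions $v^N$ obtained by keeping only the blocks with $C\le N$. By \eqref{T1}, $v^N\to v$ on such an interval whenever the data converge. The truncated equation is a finite-dimensional divergence-free system which conserves the mass, together with $\J_t$ on the other modes. It is therefore global and preserves $\mu_0$.

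We conclude by Bourgain's argument \cite{Bo94}. Invariance and the local bound give
\[
\mu_0\Big(\sup_{t\le T}\|v^N(t)\|_{\ell^\infty_{-\alpha}}>R+1\Big)\les(1+T)R^ke^{-cR^2}.
\]
By Fatou's lemma, almost surely this supremum is bounded along a subsequence. Iterating the local convergence shows that $v$ exists on $[0,T]$, and then that the whole sequence $v^N$ converges to it. Invariance passes to the limit.
\end{proof}

\subsection{Almost sure global existence}\label{SUB:glob}

We now prove Proposition \ref{PROP:glob}, assuming one deterministic estimate (Lemma \ref{LEM:key}). Fix $R,T\ge1$; constants may depend on them. Let $\eps>0$ be small, let $L$ be large in terms of all other parameters, and put
\[
\rho=L^{-\s/2},\qquad\omega_\xi=\min\big(1,|\xi|/L^{1+\eps}\big)^{10/\eps}.
\]
Note that $\rho\ge L^{-1/4}$, and that $\omega_\xi\les_\eps L^{-10}$ for $|\xi|\les L$. For $a\in E_\s$ with $\|a\|_{\ell^\infty_\s}\le R$, set
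\[
z=\J_t\big(\ind_{|\xi|\ge L^{1+\eps}}\,a\big),\qquad w=v-z,\qquad\RR=q(v)v-q(z)z .
\]
Then $i\dt w=\NN(v)-\RR$, and $w$ is continuous in $\ell^2$ by the proof of Proposition \ref{PROP:loc}. Moreover,
\begin{equation}\label{init}
\|z\|_{\ell^\infty}\le\rho,\qquad\|\omega w(0)\|_{\ell^\infty}\le\rho,\qquad\|w(0)\|_{\ell^2}^2\le\rho^3L .
\end{equation}
For $t\le T$, let $\Sigma_t$ be the set of these $a$ for which $v$ exists on $[0,t]$ and
\begin{equation}\label{stop}
\sup_{[0,t]}\|w\|_{\ell^2}\le\rho L^{1/2}.
\end{equation}

\begin{lemma}\label{LEM:rem}
There are $k_0,k_1$, independent of $\eps$ and $L$, with the following property. Write $\NN=\NN^\le+\NN^>$, where $\NN^>$ collects the blocks with $C>L^{k_1}$. For $a\in\Sigma_t$ and every interval $I\subset[0,t]$,
\[
\|w\|_{\ell^2H^b([0,t])}\le L^{k_0},\qquad\|\ind_I\NN^>(v)\|_{\ell^2H^{b-1}}\le L^{-k_0-10},
\]
and $|w_\xi|\le\rho/2$ on $[0,t]$ for $|\xi|\ge L^{k_1}$.
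\end{lemma}

\begin{proof}
We have $\|v\|_{\ell^\infty}\le L$ on $[0,t]$. Let $S=\sup_{[0,t]}\|v\|_{\ell^\infty_\s}<\infty$. Since $\dt|v_\xi|^2=2\Im(\NN(v)_\xi\cj{v_\xi})$, the local theory and \eqref{tame} give
\[
\jb{\xi}^{2\s}|v_\xi|^2\le R^2+L^k\jb{\xi}^{-\theta/2}S^2\quad\text{on }[0,t].
\]
Use this when $L^k\jb{\xi}^{-\theta/2}\le\frac12$, and $|v_\xi|\le L$ otherwise. It follows that $S$ is bounded by a fixed power of $L$. Hence, for a larger $k$, $[0,t]$ splits into at most $L^k$ intervals on which $\|v\|_Y\le L^k$. Lemma \ref{LEM:smooth} and the equation for $w$ give $k_0$. The other two claims hold once $k_1$ is large.
\end{proof}

Let $W_\xi=|w_\xi|+|w_{-\xi}|$ and $\BB(t)=\{\xi:W_\xi(t)>\rho\}$. Pointwise,
\begin{equation}\label{res}
|\RR-q(w)w|\les\rho^2W+\rho W^2,\qquad|\ind_\BB\RR-q(w)w|\les\rho W^2 .
\end{equation}
Define
\[
\Xi(t)=-i\int_0^t\big(\NN^\le(v)-\ind_\BB\RR\big)dt'.
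\]
On $\Sigma_t$, this sequence is supported in $|\xi|\les L^{k_1}$. Outside $\BB$ we have $|\RR|\les\rho^2W\le\rho^3$. Therefore
\begin{equation}\label{Xi}
\|w(t)-w(0)-\Xi(t)\|_{\ell^\infty}\les\rho^3,\qquad\|\Xi(t)\|_{\ell^2}\les\rho L^{1/2}.
\end{equation}

The key estimate says that a rough knowledge of $\Xi$ in $\ell^\infty$ predicts its next increment accurately in $\ell^1$. It is proved in Subsection \ref{SUB:key}.

\begin{lemma}\label{LEM:key}
Let $0\le t_0\le t_1\le T$ with $t_1-t_0\le L^{-1}$, and let $a,\wt a\in\Sigma_{t_1}$. If $\|\omega(\Xi-\wt\Xi)(t_0)\|_{\ell^\infty}\le3\rho$, then
\[
\big\|\omega(\Xi-\wt\Xi)(t_1)-\omega(\Xi-\wt\Xi)(t_0)\big\|_{\ell^1}\le\rho^2 .
\]
\end{lemma}

\begin{lemma}\label{LEM:cover}
Let $p=\rho^{1/2}L$ and $t\le T$. There are at most $e^p$ sequences $\Xi_j$, independent of $a$, such that $\|\Xi_j\|_{\ell^2}\les\rho L^{1/2}$ and
\[
\min_j\|\omega(\Xi(t)-\Xi_j)\|_{\ell^1}\les\rho^2L\qquad\text{for every }a\in\Sigma_t .
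\]
\end{lemma}

\begin{proof}
Let $n=\lceil TL\rceil$. For $0\le m\le n$, regard $X_m(a)=\rho^{-1}\omega\,\Xi(mt/n)$ as a vector in $\R^d$, where $d\les L^{k_1}$. We construct successively finer partitions $\mathcal P_m$ of $\Sigma_t$, and vectors $E_m(a)\in\R^d$ and $N_m(a)\in\Z^d$, such that
\[
X_m-E_m\text{ and }N_m\text{ are constant on each cell of }\mathcal P_m,\qquad\|E_m-N_m\|_{\ell^\infty}\le1 .
\]
Start with $\mathcal P_0=\{\Sigma_t\}$ and $E_0=N_0=0$. Given $\mathcal P_m$, choose a representative $\wt a$ in each cell. For $a$ in that cell, put
\[
E_{m+1}(a)=E_m(a)+(X_{m+1}-X_m)(a)-(X_{m+1}-X_m)(\wt a).
\]
The real coordinates of $X_m(a)$ and $X_m(\wt a)$ differ by at most $2$. So Lemma \ref{LEM:key} gives $\|E_{m+1}-E_m\|_{\ell^1}\le\rho$. Interpolate $E_0,\dots,E_{m+1}$ linearly, and let each coordinate of $N_{m+1}$ be the last integer visited by the corresponding coordinate of this path. Define $\mathcal P_{m+1}$ by splitting the cells according to the value of $N_{m+1}$.

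Each unit change of a coordinate of $N$ requires that coordinate of $E$ to travel a distance $1$. Hence $\sum_m\|N_{m+1}-N_m\|_{\ell^1}\le\rho n$. The sequence $(N_m)$ is thus specified by at most $\rho n$ triples consisting of a step, a coordinate, and a sign. So $\mathcal P_n$ has at most $(2dn+1)^{\rho n}\le e^p$ cells. On each of them, $X_n-E_n$ is constant and $\|E_n\|_{\ell^1}\le\rho n$. Take one value of $\Xi(t)$ from each cell.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:glob}]
By symmetry, $(\NN^\le(v),v)$ is real. Hence
\[
\Re(i\NN^\le(v),w)=-\Re(i\NN^\le(v),z).
\]
Next, $\RR=q(v)w+(q(v)-q(z))z$ and $q(v)-q(z)=q(w)+O(\rho W)$. With \eqref{res}, this gives
\[
\Re(i\RR,w)=-\Re(i\ind_\BB\RR,z)+O(\rho^2\|w\|_{\ell^2}^2).
\]
Up to the contribution of $\NN^>$, whose time integral is $O(L^{-10})$ by Lemma \ref{LEM:rem}, we obtain $\dt\|w\|_{\ell^2}^2=-2\Re(\dt\Xi,z)+O(\rho^4L)$. Integrating by parts and using \eqref{init}, we find on $\Sigma_t$
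\begin{equation}\label{energy}
\|w(t)\|_{\ell^2}^2\les\rho^3L+|(\Xi(t),z(t))|+\int_0^t|(\Xi,\dt z)|\,dt'.
\end{equation}

Let $\zeta$ be $z(t)$ or $\dt z(t)$. It is supported where $\omega=1$. Condition on the moduli $|a_\xi|$, subject to $\|a\|_{\ell^\infty_\s}\le R$. The $\zeta_\xi$ are then independent, rotation invariant, and bounded by $\rho$. By Khintchine's inequality,
\[
\big\|\max_j|(\Xi_j,\zeta)|\big\|_{L^p}\le e\max_j\|(\Xi_j,\zeta)\|_{L^p}\les\sqrt p\,\rho^2L^{1/2}=\rho^{9/4}L .
\]
By Lemma \ref{LEM:cover}, $|(\Xi(t),\zeta)|\le\max_j|(\Xi_j,\zeta)|+O(\rho^3L)$ on $\Sigma_t$. Since $\Sigma_t$ decreases with $t$, \eqref{energy} and Minkowski's inequality bound the $L^p(\mu_s)$ norm of $\ind_{\Sigma_t}\|w(t)\|_{\ell^2}^2$ by $O(\rho^{9/4}L)$. Consequently,
\begin{equation}\label{prob}
\mu_s\big(a\in\Sigma_t:\ \|w(t)\|_{\ell^2}\ge\tfrac12\rho L^{1/2}\big)\le e^{-p}.
\end{equation}

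Suppose $\|a\|_{\ell^\infty_\s}\le R$ and $a\notin O_T$. Then there is a first time $t_1\le T$ at which $\|w\|_{\ell^2}=\rho L^{1/2}$. By Lemma \ref{LEM:rem}, $w$ is H\"older continuous on $[0,t_1]$ with constant $O(L^{k_0})$. So $a$ belongs to the event in \eqref{prob} for some $t\in L^{-k}\Z\cap[0,T]$, with $k$ fixed. The measure of such $a$ is $O(L^ke^{-p})$. Let $L\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Nonlinear estimate: Part 2}\label{SUB:key}

In this subsection we prove Lemma \ref{LEM:key}. We use two time scales: $L^{-3/2}$ for the whole solution, and $L^{-1}$ for its high frequencies. Frequency-dependent time scales are familiar from, for example, \cite{KT}.

Restart at $t_0$ and rescale time by $L$. The interval becomes $I_0=[0,t_*]$ with $t_*\le1$, the equation becomes $i\dt w=L^{-1}(\NN(v)-\RR)$, and the phases become $\phi/L$. They have size
\[
\Omega=D/L ,
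\]
and $Q_<,Q_>$ now refer to $\Omega$. Throughout the subsection we take $b=\frac12+\eps$, which only weakens the bound on $\NN^>$ in Lemma \ref{LEM:rem}.

We write $X\lea Y$ if $X\les_\eps L^{k\eps}Y$ with $k$ independent of $\eps$. We choose $\eps$ so small that one factor $\rho$ beats all such losses. Only the $O(\log^3L)$ blocks with $C\le L^{k_1}$ are considered. A block is \emph{near} if $B\le L$, and \emph{far} otherwise. Far blocks have $\Omega\ge L$.

Call $f$ \emph{regular} if $\|f\|_{\ell^\infty H^m}\les_m\rho$ for every $m$. We replace $z$ by $\chi z$, which is regular. For $0<\tau\le1$, let
\[
\|f\|_{[\tau]}=\inf_{f=f'+f''}\Big\{\sup_t\|f'(t)\|_{\ell^2}+\sup_{|I|=\tau}\int_I\|\dt f'\|_{\ell^2}dt+\|f''\|_{\ell^2H^b}\Big\}.
\]
Call $f$ \emph{$\tau$-moderate} if it is the sum of a regular function and a function whose $[\tau]$ norm is $O(\rho L^{1/2})$. These properties are preserved by $Q_<$. Finally, put $\delta=L^{-1/2}$.

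\smallskip\noindent
\textbf{Step 1: Estimates for block operators.}
Suppose that two inputs of $\TT$ are $\tau$-moderate and the third is $f$. We claim that, for $|I|=\tau$,
\begin{align}
\|\TT\|_{\ell^2L^2(I)}&\lea\delta^{1/2}\rho^2L^{3/2}\|f\|_{[\delta]}&&(\tau=\delta,\text{ near}),\label{W1}\\
\|\TT\|_{\ell^2L^2(I)}&\lea\delta^{1/2}\rho^2(L\Omega)^{1/2}\|f\|_{[\delta]}&&(\tau=\delta,\text{ far}),\label{W2}\\
\|\TT\|_{\ell^2L^2(I)}&\lea\rho^2L\|f\|_{[\tau]}&&(\tau\le1,\text{ near},\ C\gg L).\label{W3}
\end{align}

First take inputs $a_j$ that are constant in time. For $\tau=\delta$, split the frequencies of the two inputs that are partners of each other into intervals of length $A$. Almost orthogonality in time for each piece, followed by Cauchy--Schwarz over the pieces, gives $\|\TT\|_{\ell^2L^2(I)}\les(\delta r)^{1/2}\prod_j\|a_j\|_{\ell^2}$. Here $r$ is the bound of Lemma \ref{LEM:count}(iii) with $\lambda=L/\delta=L^{3/2}$. For near blocks, $r\lea\min(A^2,A+\lambda/A)\les L$. For far blocks, $r\lea A$.

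For near blocks with $C\gg L$, all $|\xi_j|\sim C$. Translate $I$ to the origin, and majorize $\ind_I$ by a Gaussian $\psi$. Since $\widehat\psi\ge0$, expanding the square gives
\[
\|\TT\|_{\ell^2L^2(I)}^2\les\int\psi(t)\int_0^{2\pi}|U_1\cj{U_2}U_3|^2dx\,dt,\qquad U_j=\sum_{|\xi|\sim C}|a_{j,\xi}|e^{i(\xi x-\xi^3t/L)}.
\]
By H\"older's inequality and Proposition \ref{PROP:BD},
\begin{equation}\label{L6}
\|\TT\|_{\ell^2L^2(I)}\lea\prod_j\|a_j\|_{\ell^2}.
\end{equation}

By $B$-localization, two of the $\ell^2$ norms in these bounds may be replaced by $\min(\|a_j\|_{\ell^2},B^{1/2}\|a_j\|_{\ell^\infty})$. For general inputs, use the fundamental theorem of calculus for $f'$ and for regular functions, and Fourier inversion for $f''$. This writes each input on $I$ as a superposition of constant sequences multiplied by scalar functions of modulus at most $1$. By Minkowski's inequality, each moderate input costs $\rho\max(B,L)^{1/2}$. Since $A^{1/2}B\le(L\Omega)^{1/2}$, this proves \eqref{W1}--\eqref{W3}.

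For three regular inputs, the proof of \eqref{T2} and \eqref{T3} applies with $Z\lea LD=L^2\Omega$. It gives, for every block,
\begin{equation}\label{W4}
\|\TT\|_{\ell^2L^2}\lea\rho^3L\Omega^{1/2},\qquad\|\TT\|_{\ell^2H^{b-1}}\lea\rho^3L .
\end{equation}
Finally, for near blocks with $C\gg L$, \eqref{L6} gives $\|\TT\|_{\ell^2L^2(\R)}\lea\prod_j\|f_j\|_{\ell^2H^b}$. Apply this directly to $Q_>\TT$, and through duality and (M) to $Q_<\TT$. We obtain
\begin{equation}\label{W5}
\|\TT\|_{\ell^2H^{b-1}}\lea\Omega^{-1/2}\prod_j\|f_j\|_{\ell^2H^b}\le\Big(\frac L{BC}\Big)^{1/2}\prod_j\|f_j\|_{\ell^2H^b}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: Decomposition of $w$.}
Write $\NN(v)-\RR=F^\flat+F^\sharp$, where
\begin{align*}
F^\flat&=\sum_{\text{near}}\big(\NN_\A(v)-\NN_\A(z)\big)-\RR,\\
F^\sharp&=\sum_{\text{far}}\NN_\A(v)+\sum_{\text{near}}\NN_\A(z)+\NN^>(v).
\end{align*}
Extend $w$ from $I_0$ to $\R$ as $w^\flat+w^\sharp$, with
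\[
w^\flat=\chi w(0)-\frac iL\chi\int_0^t\ind_{I_0}F^\flat,\qquad w^\sharp=-\frac iL\chi\int_0^t\ind_{I_0}F^\sharp ,
\]
and extend $v$ as $z+w$. We claim that
\begin{equation}\label{boot}
\|w^\flat\|_{[\delta]}\le3\rho L^{1/2},\qquad\|w^\sharp\|_{\ell^2H^b}\le\rho .
\end{equation}
Both norms are continuous in $t_*$, and the bounds hold for $t_*=0$. So we may assume \eqref{boot}, provided we improve it. In particular, $v$ is $\delta$-moderate.

By \eqref{stop}, $\|\RR\|_{\ell^2}\les\rho^3L^{3/2}$ on $I_0$. With \eqref{W1}, this gives
\begin{equation}\label{flat}
\|\ind_{I_0}F^\flat\|_{\ell^2L^2(I)}\lea\delta^{1/2}\rho^3L^2\quad(|I|=\delta),\qquad\text{hence}\qquad\|w^\flat\|_{\ell^2H^1}\le\rho L .
\end{equation}
We next show that every far block satisfies
\begin{equation}\label{far}
\|\NN_\A(v)\|_{\ell^2H^{b-1}}\lea\rho^3L .
\end{equation}
For $Q_>\NN_\A(v)$, this follows from \eqref{W2} and \eqref{W4}. For $Q_<\NN_\A(v)$, test against $f_0$ with $\|f_0\|_{\ell^2H^{1-b}}=1$. Then $\|Q_<f_0\|_{[\delta]}\lea1$, and by (M) one input is $Q_>v$. Because $\Omega\ge L$ and only $O(L^{k_1})$ modes occur, the contributions of $Q_>z$ and of the times $|t|\ge3$ are smaller than any power of $L$. By \eqref{boot} and \eqref{flat},
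\[
\|Q_>w\|_{\ell^2L^2}\les\rho\big(L\Omega^{-1}+\Omega^{-1/2}\big).
\]
By \eqref{W2}, the other three factors contribute $\rho^2(L\Omega)^{1/2}$. Since $\Omega\ge L$, \eqref{far} follows.

Now \eqref{far}, \eqref{W4}, and Lemma \ref{LEM:rem} give $\|w^\sharp\|_{\ell^2H^b}\lea\rho^3$. By \eqref{stop}, $\sup_t\|w^\flat\|_{\ell^2}\le\rho L^{1/2}+O(\rho)$. By \eqref{flat}, the variation of $w^\flat$ on an interval of length $\delta$ is $\lea\rho+\rho^3L^{1/2}$. This improves \eqref{boot}. Thus \eqref{boot}--\eqref{far} hold.

\smallskip\noindent
\textbf{Step 3: The high frequencies of $w^\flat$.}
There is a constant $k_2$ such that
\begin{equation}\label{high}
\|\ind_{|\xi|\ge k_2L}\,w^\flat\|_{\ell^2H^1}\les\rho L^{1/2}.
\end{equation}
Indeed, suppose that $\|\ind_{|\xi|\ge kL}\,w\|_{[\tau]}\les\rho L^{1/2}$, which we know for $\tau=\delta$. By (G1) and \eqref{W3}, for a larger constant $k'$ and $|I|=\tau$,
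\[
\|\ind_{|\xi|\ge k'L}\ind_{I_0}F^\flat\|_{\ell^2L^2(I)}\lea\rho^3L^{3/2}.
\]
Summing over $O(\rho^{-1})$ adjacent intervals, we recover the hypothesis with $(k,\tau)$ replaced by $(k',\min(1,\tau/\rho))$. After $O(1/\s)$ steps we reach $\tau=1$, and the last display then gives \eqref{high}.

\smallskip\noindent
\textbf{Step 4: Far blocks in $\ell^1$.}
We claim that every far block satisfies
\begin{equation}\label{far1}
\Big\|\omega\int_{I_0}\NN_\A(v)\,dt\Big\|_{\ell^1}\lea\rho^3L .
\end{equation}
Fix $k_3\gg k_2$. The modes $|\xi|\le k_3L$ are handled by \eqref{far} and the smallness of $\omega$. For the others, let $g=\chi(t)g_0$, where $\|g_0\|_{\ell^\infty}\le\rho$ and $g_0$ is supported in $k_3L\le|\xi|\les C$. We have to bound $\int\ind_{I_0}(\NN_\A(v),g)\,dt$ by $\lea\rho^4L$.

By \eqref{ptw} and $B$-localization, $|(\NN_\A(v),g)|\les A\frac CB(\rho B^{1/2})^4=\rho^4L\Omega$. Since $\|Q_>\ind_{I_0}\|_{L^1}\les\Omega^{-1}$, we may replace $\ind_{I_0}$ by the bounded function $Q_<\ind_{I_0}$. Then, as in Step 2, up to negligible terms one input is $Q_>w$ and the other two are $v$ or $Q_<v$. By \eqref{W2} and \eqref{W4}, the block operator formed by $g$ and these two inputs has norm $\lea\rho^3L\Omega^{1/2}$ in $\ell^2L^2([-3,3])$.

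Let $w_{\rm lo}=\ind_{|\xi|<k_2L}\,w^\flat$. By \eqref{boot}, \eqref{flat}, and \eqref{high},
\[
\|Q_>(w-w_{\rm lo})\|_{\ell^2L^2}\les\rho\,\Omega^{-1/2},\qquad\|Q_>w_{\rm lo}\|_{\ell^2L^2}\les\rho L\Omega^{-1}.
\]
This proves the claim, except for the contribution of $w_{\rm lo}$ when $\Omega<L^2$.

In that case $A<L$. So the partner of $g$ has frequency at least $k_2L$ in modulus, while $w_{\rm lo}$ and its partner have frequencies $O(L)$. Write the cutoffs $\varphi_B$ and $\varphi_C$ as superpositions of exponentials. For each of the $O(A)$ values $x$ of the variable of size $A$, the form then factors into two bilinear sums, one for each pair of partners.

In the sum containing $g$, the phases are $(\xi^3-(\xi-x)^3)/L$ with $|\xi|\ge k_3L$, and each unit interval contains $O(1)$ of them. By Lemma \ref{LEM:orth}, \eqref{boot}, and \eqref{high}, this sum is $O(\rho^2C^{1/2})$ in $L^2_t$. By Cauchy--Schwarz, the other sum is $O(\rho L\Omega^{-1}\cdot\rho L^{1/2})$ in $L^2_t$. The total is $\rho^4L\cdot A(CL)^{1/2}/\Omega\le\rho^4L$. This proves \eqref{far1}.

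\smallskip\noindent
\textbf{Step 5: The difference of two solutions.}
By the hypothesis of Lemma \ref{LEM:key}, \eqref{init}, and \eqref{Xi}, we have $\|\omega(w-\wt w)\|_{\ell^\infty}\les\rho$ at the left endpoint of $I_0$. Hence $\omega(v-\wt v)=d+e$, where
\[
d=\omega(z-\wt z)+\chi\,\omega(w-\wt w)(0)
\]
is regular and $e$ is $\omega$ times the difference of the Duhamel terms. Put $\mathsf e=\|e\|_{\ell^2H^b}<\infty$. On $I_0$, \eqref{stop} and \eqref{res} give
\begin{equation}\label{resd}
\|\omega(\RR-\wt\RR)\|_{\ell^2}+\|\omega(\ind_\BB\RR-\ind_{\wt\BB}\wt\RR)\|_{\ell^1}\les\rho^2L(\rho+\mathsf e).
\end{equation}

Near blocks with $C\les L$ are negligible, by \eqref{ptw} and the smallness of $\omega$. On the other near blocks, all frequencies exceed $k_2L$ in modulus and the four weights $\omega_{\xi_j}$ are comparable. So $\Delta_\A=\omega(\NN_\A(v)-\NN_\A(\wt v))$ is a sum of three block operators, with one input $d+e$ and two inputs among $v,\wt v$.

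On these frequencies, by \eqref{boot} and \eqref{high}, each of $d$, $z$, $w^\flat$, $w^\sharp$ has $\ell^2H^b$ norm $O(\rho L^{1/2})$ on an interval of length $O(B)$, and $O(\rho C^{1/2})$ on $|\xi|\sim C$. The same holds for the second solution. By \eqref{W5} and $B$-localization,
\[
\|\Delta_\A\|_{\ell^2H^{b-1}}\lea\Big(\frac L{BC}\Big)^{1/2}(\rho B^{1/2}+\mathsf e)\,\rho L^{1/2}\rho C^{1/2}\le\rho^2L(\rho+\mathsf e).
\]
With \eqref{far}, \eqref{resd}, and Lemma \ref{LEM:rem}, this gives $\mathsf e\lea\rho^2(\rho+\mathsf e)$. Hence $\mathsf e\le\rho$.

We now bound $\int_{I_0}\Delta_\A\,dt$ in $\ell^1$. Consider first a term in which one input is $e$, $w^\sharp$, or $\wt w^\sharp$; this input has $\ell^2H^b$ norm at most $\rho$. Apply \eqref{W5} on each interval of length $B$, and Cauchy--Schwarz within and over the intervals. The result is
\[
\lea B^{1/2}\Big(\frac L{BC}\Big)^{1/2}\rho\cdot\rho C^{1/2}\cdot\rho L^{1/2}=\rho^3L .
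\]
In the remaining terms, one input is $d$, and the other two are among $z+w^\flat$ and $\wt z+\wt w^\flat$. By \eqref{high}, the latter have $\ell^2H^1$ norm $O(\rho C^{1/2})$ on $|\xi|\sim C$. For each quadruple, integration by parts gives $|\int_{I_0}e^{it\phi/L}F\,dt|\les\Omega^{-1}\|F\|_{H^1}$. By (G3) and Cauchy--Schwarz, the sum over $\Gamma_\A$ is
\[
\les\Omega^{-1}\rho\cdot AB\cdot\rho^2C=\rho^3L .
\]

Add these bounds to \eqref{far1} and \eqref{resd}, and restore the factor $L^{-1}$ from the rescaling. The increment of $\omega(\Xi-\wt\Xi)$ has $\ell^1$ norm $\lea\rho^3$, and hence at most $\rho^2$. This proves Lemma \ref{LEM:key}. \qed

\subsection{Averaging in the resonant case}

\begin{proof}[Proof of Proposition \ref{PROP:av}]
Take $b=\frac12+\eta$ with $\eta\le\s/100$. Let $v$ now denote a smooth solution to \eqref{full} with large mass $M$, $\|v(0)\|_{\ell^\infty_\s}\le R$, and $|P(0)|\les M^{\frac12-\frac\s8}$. We show that, on $I=[0,\tau]$ with $\tau=\tau(R)$,
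\begin{equation}\label{Pgoal}
\sup_I|P|\les M^{\frac12-\frac\s8},\qquad\|\ind_IP\|_{H^{b-1}}\les M^{\eta-\frac\s8}.
\end{equation}
By continuity in the endpoint of $I$, we may assume that $\|\ind_IP\|_{H^{b-1}}$ is small. Regard $\ind_IP$ as a given coefficient in \eqref{full}. The contraction argument, with \eqref{T1} and \eqref{tame}, gives an extension of $v|_I$ with
\[
\|v\|_{\ell^\infty_\s H^b}\les R,\qquad\|v\|_{\ell^2H^b}\les M^{1/2}.
\]
It also shows that $v$ is within $O(\|\ind_IP\|_{H^{b-1}})$, in $C(I;E_\s)$, of the solution to \eqref{red} with the same datum. So \eqref{Pgoal}, iterated finitely many times, proves the proposition.

From \eqref{full},
\begin{equation}\label{Peq}
\dt\big(e^{2iMt}P\big)=2ie^{2iMt}\Big(H-\sum_\A G_\A\Big),
\end{equation}
where $H=(q(v)v,v^*)$ and $G_\A=(\NN_\A(v),v^*)$. Since $\jb{\tau}\jb{\tau\pm2M}\ges M$,
\begin{equation}\label{shift}
\|e^{\pm2iMt}F\|_{H^{b-1}}\les M^{b-1}\|F\|_{H^b}.
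\end{equation}
Splitting the sum at $|\xi|=M^{1/2}$ gives $\|H\|_{H^b}\les\sum_\xi\|v_\xi\|_{H^b}^4\les M^{1-\s}$. Hence $\|e^{2iMt}H\|_{H^{b-1}}\les M^{b-\s}$.

By (G1), any three of the four factors of $G_\A$ supply a weight $C^{-\s}\le D^{-\s/3}$. Thus \eqref{T2} and (M) give
\[
\|G_\A\|_{L^2}\les D^{\frac12-\frac\s4},\qquad\|Q_<G_\A\|_{L^1}\les D^{-b}M^{\frac12}D^{\frac12-\frac\s4}.
\]
For $D\les M$ we use the first bound. For $D\gg M$, the time frequencies of $e^{2iMt}Q_>G_\A$ are $\ges D$, and those of $e^{2iMt}Q_<G_\A$ are $\les D$. Therefore
\[
\|e^{2iMt}G_\A\|_{H^{b-1}}\les D^{b-1}\|G_\A\|_{L^2}+D^{b-\frac12}\|Q_<G_\A\|_{L^1}\les M^{\frac12}D^{-\frac\s5}.
\]
Summing over $\A$, we see that the right-hand side of \eqref{Peq} is $O(M^{\frac12-\frac\s6})$ in $H^{b-1}$. By \eqref{lin}, $\|e^{2iMt}P\|_{H^b(I)}\les M^{\frac12-\frac\s8}$. Together with \eqref{shift}, this gives \eqref{Pgoal}.
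\end{proof}

\section{Proof of Theorem \ref{THM:2}}

Let $\Lambda=-\Lambda$ and $s>\frac12$, and fix $t>0$. Fix $b$ and $\theta$ as in Lemma \ref{LEM:tri}, and choose $\s$ with $\frac12<\s<s<\s+\frac\theta2$.

We have $\|P(v)\|_{H^b}\les\|v\|_{\ell^2H^b}^2$. So \eqref{T1} and mass conservation show that the solution to \eqref{full} is a real-analytic function of $a\in\ell^2$, with values in $\ell^2H^b([0,t])$. By density of smooth data, it is the solution given by the flow of \eqref{WNLS}. If $a\in E_\s$, then \eqref{tame} also gives $v\in\ell^\infty_\s H^b([0,t])$ and
\[
\dt v_\xi=-iP\,\cj{v_{-\xi}}+F_\xi,\qquad\|F_\xi\|_{H^{b-1}([0,t])}\les_a\jb{\xi}^{-\s-\theta/2}.
\]
Let $\alpha$ and $\gamma$ solve
\[
\dt\alpha=-iP\,\cj\gamma,\qquad\dt\gamma=-iP\,\cj\alpha,\qquad(\alpha,\gamma)(0)=(1,0).
\]
They depend on $a$ but not on $\xi$, and $|\alpha|^2-|\gamma|^2=1$. By variation of constants,
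\begin{equation}\label{bog}
v_\xi(t)=\alpha(t)a_\xi+\gamma(t)\cj{a_{-\xi}}+o(\jb{\xi}^{-s})\qquad\text{as }|\xi|\to\infty .
\end{equation}

Define, whenever the limit exists,
\[
V(a)=\lim_{N\to\infty}\frac1N\sum_{0<\xi\le N}\jb{\xi}^{2s}|a_\xi|^2 .
\]
By the strong law of large numbers, $\mu_s$-almost surely $V(a)=V(a^*)=2$, and the corresponding averages of $\jb{\xi}^{2s}a_\xi a_{-\xi}$ tend to $0$. Hence \eqref{bog} gives
\begin{equation}\label{V}
V(v(t))=2\big(|\alpha(t)|^2+|\gamma(t)|^2\big)=2+4|\gamma(t)|^2\qquad\mu_s\text{-almost surely.}
\end{equation}

It remains to show that $\gamma(t)\ne0$ almost surely. The map $a\mapsto\gamma(t)$ is real-analytic on $\ell^2$. As $a\to0$,
\[
\gamma(t)=-itP(a)+O(\|a\|_{\ell^2}^4),
\]
so it does not vanish identically. By continuity and the density of finitely supported sequences, for each $a$ there is an $N$ such that this map does not vanish identically on the affine space obtained by varying the coordinates $|\xi|\le N$ of $a$. A nonzero real-analytic function on a finite-dimensional space vanishes only on a Lebesgue null set. Fubini's theorem and a union over $N$ give $\mu_s(\gamma(t)=0)=0$.

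The solutions to \eqref{3NLS} and \eqref{WNLS} have Fourier coefficients with the same moduli as $v(t)$. By \eqref{V}, the Borel set $\{V=2\}$ has full measure for $\mu_s$ and measure zero for both transported measures. This proves Theorem \ref{THM:2}. \qed

\end{document}
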